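\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\tz}{\theta_0}
\newcommand{\ot}{^{\otimes2}}
\newcommand{\sumj}{\sum_{j=1}^n}
\newcommand{\cil}{\xrightarrow{d}}
\newcommand{\cip}{\xrightarrow{\pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}

\title[Diffusions without time stamps]{Estimating an ergodic diffusion and its time scale without time stamps}
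\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ergodic diffusion is observed at $n$ unrecorded times whose spacings are independent and identically distributed with unknown mean $h$. For equal spacings and $nh^2\to0$, Eguchi and Masuda showed that $h$ and the model parameters can be estimated jointly, with a normal limit. We obtain a normal limit for every design with $h\to0$ and $nh\to\infty$ when the law of the spacings is known up to scale. When that law is unknown, we obtain it if moreover $h(\log n)^\gamma\to0$ for some $\gamma>2$, and we show that the exponent $2$ is sharp. The diffusion coefficient may contain a multiplicative parameter. We also prove local asymptotic normality. It confirms the efficiency expected by Eguchi and Masuda, and for their models we attain the resulting bound for the parameters without knowing the law of the spacings.
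\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an ergodic solution in $\R^d$ of
\begin{equation}\label{sde}
dX_t=a(X_t,\theta)\,dw_t+b(X_t,\theta)\,dt,
\end{equation}
where $w$ is a standard Wiener process and $\theta$ has true value $\tz$. We are given the values $X_{t_0},\dots,X_{t_n}$ but not the times. These satisfy
\[
t_0=0,\qquad t_j-t_{j-1}=h\rho_j,
\]
where the $\rho_j$ are i.i.d.\ with mean one and $h=h_n$ is unknown. The problem is to estimate $\tz$ and $h$ when
\begin{equation}\label{design}
h\to0\quad\text{and}\quad nh\to\infty.
\end{equation}

Eguchi and Masuda \cite{EM} posed this problem for equal steps, $\rho_j\equiv1$; our $h$ is their $\tau h_0$. For $\theta=(\alpha,\beta)$ and $a=a(x,\alpha)$ they profiled $h$ out of the Gaussian quasi-likelihood. Their main result, Theorem 2.7 in the arXiv version, is
\begin{equation}\label{EMlimit}
\Big(\sqrt n\,(\tilde h/h-1),\ \sqrt n(\tilde\alpha_n-\alpha_0),\ \sqrt{n\tilde h}\,(\tilde\beta_n-\beta_0)\Big)\cil N\big(0,\Sigma(\tz)\big),
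\end{equation}
with $\Sigma(\tz)$ as in \eqref{Sigma} below. It requires $nh^2\to0$, and it excludes a multiplicative parameter in $a$. Local asymptotic normality (LAN) and efficiency are left as expectations in their Remarks 2.8 and 2.10. The condition $nh^2\to0$ is a real restriction on their estimator. For the stationary solution of $dX_t=dw_t-\beta X_tdt$ one has $\E\tilde h=(1-e^{-\beta h})/\beta$, so the first entry of \eqref{EMlimit} has a bias of order $\sqrt n\,h$.

When $h$ is known, there are several ways to remove such a bias. The contrasts of \cite{Kes,UY} allow $nh^l\to0$ for a prescribed $l$. Nguyen \cite{Ngu} treats the exact maximum likelihood estimator for all polynomially decaying $h$, with smooth elliptic coefficients and separate drift and diffusion parameters. S{\o}rensen \cite{Sor} shows, for scalar diffusions, that exact martingale estimating functions need no rate condition. LAN is due to Gobet \cite{Gob}.

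For random steps, A\"it-Sahalia and Mykland \cite{AM} expand the asymptotic variances of several estimators, including one that integrates the steps out against their known law. Duffie and Glynn \cite{DG} model the sampling intensity, and Chorowski and Trabs \cite{CT} estimate the step law from recorded times. The moment conditions of Hansen and Scheinkman \cite{HS} hold at every lag, but they do not determine the time scale. We know of no earlier limit theorem for $(h,\theta)$ in which both the times and their law are unknown.

We prove the following under the smoothness and ergodicity assumptions of \cite{EM}.
\begin{itemize}
\item If the law of $\rho_j$ is known, joint asymptotic normality holds under \eqref{design} alone. For equal steps the limit is that of \eqref{EMlimit}. For scalar uniformly elliptic diffusions and bounded $\rho_j$, a closed-form estimating function achieves this without knowing the law (Theorem \ref{thm:main}).
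\item If the law of $\rho_j$ is unknown, the same limit is obtained in every dimension as soon as $h(\log n)^\gamma\to0$ for some $\gamma>2$ (Theorem \ref{thm:main}). For each $\gamma<2$ there is a model in which no estimator can do this (Theorem \ref{thm:sharp}).
\item The generator need only be identifiable up to a constant factor. A multiplicative parameter in $a$ changes the rate for $h$ from $\sqrt n$ to $\sqrt{nh}$ (Corollary \ref{cor:rate}).
\item LAN holds under \eqref{design}, and $\Sigma(\tz)$ is the efficiency bound for equal steps (Theorem \ref{thm:lan}). In the models of \cite{EM}, under the logarithmic condition, not knowing the law of $\rho_j$ costs nothing for $\theta$ (Theorem \ref{thm:adapt}).
\end{itemize}
For a known step law we adapt the quadratic martingale estimating functions discussed in \cite{Sor}. The main new device is for an unknown law. We deform each polynomial $P$ into a function whose mean along the diffusion equals $\E P(w_t)$, up to an exponentially small error, for all small $t$ simultaneously. This removes the discretization bias without reference to the time.

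Section \ref{sec:est} contains the estimators and the sharpness result, Section \ref{sec:eff} deals with efficiency, and Section \ref{sec:proofs} contains the proofs.

We write $\D_jX=X_{t_j}-X_{t_{j-1}}$, $f_{j-1}(\theta)=f(X_{t_{j-1}},\theta)$ and $\pi(f)=\int f\,d\pi$. For matrices, $A\ot=AA^\top$, $A[B]=\tr(AB^\top)$ and $A[u,v]=u^\top Av$. Euclidean and Frobenius norms are denoted by $|\cdot|$. An omitted parameter takes its true value, and the constants $c,C>0$ may change from line to line.

\section{Inference with unknown sampling times}\label{sec:est}

\subsection{Setup}

Let $\Theta\subset\R^p$ be a bounded convex domain containing $\tz$, let $a$ be a symmetric $d\times d$ matrix, and let $X_0$ be independent of $w$. Put
\[
S=a\ot,\qquad m=(b,S),\qquad \A_\theta=b\cdot\p_x+\tfrac12S[\p_x^2],\qquad V(x)=(1+|x|)^{C_0},
\]
where $C_0\ge0$ is a constant.

\begin{ass}[Regularity]\label{A1}
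The coefficients $a,b$ are Lipschitz in $x$, uniformly in $\theta$. The derivatives $\p_x^j\p_\theta^i(a,b)$, $0\le j\le2$, $0\le i\le3$, are continuous on $\R^d\times\overline\Theta$. They and $S^{-1}$ are bounded by $CV(x)$.
\end{ass}

\begin{ass}[Ergodicity]\label{A2}
There is a probability measure $\pi$ such that $t^{-1}\int_0^tf(X_s)ds\cip\pi(f)$ as $t\to\infty$ for all bounded continuous $f$. Moreover $\sup_t\E V(X_t)^q<\infty$ for all $q>0$.
\end{ass}

These follow from Assumptions 2.1 and 2.2 of \cite{EM}, but $a$ may now depend on all of $\theta$. The law of $X$ depends on $a$ only through $S$. Since $A\mapsto(A^2)^{1/2}$ is Lipschitz on symmetric matrices, $S^{1/2}$ also satisfies Assumption \ref{A1}, with a power of $V$ in place of $V$. We therefore take $a=S^{1/2}$.

\begin{ass}[Sampling]\label{A3}
Condition \eqref{design} holds. The $\rho_j$ are positive, i.i.d.\ with mean one, and independent of $(X_0,w)$. Their law $G_n$ may depend on $n$, with $\sup_n\E e^{c_0\rho_1}<\infty$ for some $c_0>0$ and $\var(\rho_1)\to\kappa$.
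\end{ass}

Equal steps have $\kappa=0$ and Poisson sampling has $\kappa=1$. The variables $\ep_j=h^{-1/2}\D_jw$ are i.i.d.\ copies of $\ep=\sqrt\rho\,Z$, where $\rho\sim G_n$ and $Z\sim N_d(0,I)$ are independent.

\begin{ass}[Identifiability up to scale]\label{A4}
\leavevmode
\begin{itemize}
\item[(i)] If $c>0$, $\theta\in\overline\Theta$ and $c\,m(\cdot,\theta)=m(\cdot,\tz)$, then $\theta=\tz$.
\item[(ii)] The functions $m,\p_{\theta_1}m,\dots,\p_{\theta_p}m$ of $x$ are linearly independent at $\tz$.
\item[(iii)] The span of the functions $S,\p_{\theta_1}S,\dots,\p_{\theta_p}S$ of $x$ has constant dimension $p_1$ for $\theta$ near $\tz$.
\end{itemize}
\end{ass}

If (i) fails, then $(ch,\theta)$ and $(h,\tz)$ give the data the same law. Condition (ii) makes the Fisher information nonsingular. Condition (iii) holds automatically on an open dense subset of $\Theta$, because rank is lower semicontinuous.

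We encode a candidate $(k,\theta)$ for $(h,\tz)$ by $(\lambda,\theta)$, where $\lambda=\log(k/h)$. It produces the same data as mean step $h$ with coefficients $e^\lambda m(\cdot,\theta)$. By (iii) there are $C^3$ coordinates $z=(\xi,\eta)\in\R^{p_1}\times\R^{1+p-p_1}$, centred at $(0,\tz)$, such that, writing
\[
(b_z,S_z)=e^\lambda m(\cdot,\theta),\qquad a_z=S_z^{1/2},
\]
the function $S_z$ depends on $\xi$ only (Section \ref{sec:prelim}). These coordinates serve to state the results; the estimators do not use them. With derivatives taken at $z=0$, let
\begin{gather*}
M_i=a^{-1}(\p_{\xi_i}S_z)a^{-1},\qquad B=a^{-1}\p_\eta b_z,\qquad
\Gamma_1=\tfrac12\big(\pi(M_i[M_l])\big)_{i,l},\qquad\Gamma_2=\pi(B^\top B),\\
\Gamma=\diag(\Gamma_1,\Gamma_2),\qquad D_n=\diag\big(\sqrt n\,I_{p_1},\sqrt{nh}\,I_{1+p-p_1}\big).
\end{gather*}
We write $M[A]$ for the vector $(M_i[A])_i$.

\begin{rem}\label{rem:sep}
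We call the model \emph{separated} in the setting of \cite{EM}. There $\theta=(\alpha,\beta)$ and $a=a(x,\alpha)$, the function $\tr\{S^{-1}(\cdot,\alpha)S(\cdot,\alpha_0)\}$ is nonconstant for $\alpha\ne\alpha_0$, and $b(\cdot,\alpha_0,\beta)\ne b(\cdot,\tz)$ for $\beta\ne\beta_0$. Take $\xi=(\lambda,\alpha-\alpha_0)$ and $\eta=\beta-\beta_0$, and set
\[
M_\alpha=a^{-1}(\p_\alpha S)a^{-1},\quad K=d^{-1}\pi(\tr M_\alpha),\quad M^\circ=M_\alpha-KI,\quad\tilde\Gamma_1=\tfrac12\big(\pi(M^\circ_i[M^\circ_l])\big)_{i,l}.
\]
The matrices $\tilde\Gamma_1$ and $\Gamma_2$ are taken to be positive definite, as \eqref{EMlimit} requires. Then Assumption \ref{A4} holds with $p_1=1+\dim\alpha$, and block inversion gives
\begin{equation}\label{Sigma}
\Gamma^{-1}=\Sigma(\tz)=\begin{pmatrix}2/d+K^\top\tilde\Gamma_1^{-1}K&-K^\top\tilde\Gamma_1^{-1}&0\\-\tilde\Gamma_1^{-1}K&\tilde\Gamma_1^{-1}&0\\0&0&\Gamma_2^{-1}\end{pmatrix}.
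\end{equation}
\end{rem}

\subsection{Corrected increments}

Let $Y(u)=(u,u\ot)$. The Gaussian quasi-likelihood treats $hm_{j-1}$ as the conditional mean of $Y(\D_jX)$, which is wrong by $O(h^2)$. We replace $Y(y-x)$ by a function $Y^*=(Y_1^*,Y_2^*)$ of $(x,y;k,\theta)$, in one of three ways. Below, $\chi(x)$ is a weight, equal to $1$ except in Case B.

\medskip
\noindent\textbf{Case A: $G_n$ is known.} Let $\E_x^\theta$ refer to \eqref{sde} started at $x$. For those $k$ for which the integral converges, which include all small $k$, set
\[
Y^*=Y(y-x)-\int\E_x^\theta Y(X_{ks}-x)\,G_n(ds)+k\,m(x,\theta).
\]

\noindent\textbf{Case B: $G_n$ is unknown, and $h(\log n)^\gamma\to0$ for some $\gamma>2$.} Let $\cL=\frac12\sum_i\p_{v_i}^2$ be the generator of $w$. The next lemma intertwines $\cL$ with $\A_\theta$ near a point.

\begin{lem}\label{lem:star}
Let Assumption \ref{A1} hold and let $N\ge1$. There are $r_N>0$, $\Lambda<\infty$ and, for $|x|\le N$ and $\theta\in\overline\Theta$, a linear map $P\mapsto P^*(x,\cdot,\theta)$ from the polynomials of degree at most $2N+2$ into $C^2(\R^d)$, such that $1^*=1$ and
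\begin{equation}\label{intertwine}
\A_\theta P^*=(\cL P)^*\quad\text{on }\{y:|y-x|\le r_N\}.
\end{equation}
If $P$ is a monomial of degree $l\ge1$, then
\begin{equation}\label{starexp}
P^*(x,x+u,\theta)=P\big(a^{-1}(x,\theta)u\big)+P_1(u)+e(u),
\end{equation}
where $P_1$ is a homogeneous polynomial of degree $l+1$. Both $P_1$ and $e$ are continuous in $x$ and $C^2$ in $\theta$, with $|\p_\theta^iP_1(u)|\le\Lambda|u|^{l+1}$ and $|\p_\theta^ie(u)|\le\Lambda|u|^{l+3/2}$ for $i\le2$. For the vector $P(v)=v$ we have $P_1(u)=-d^{-1}S^{-1}[u\ot]\,a^{-1}b$, with coefficients evaluated at $(x,\theta)$.
\end{lem}

Let $N=N_n\to\infty$ slowly. The admissible speed is fixed in \eqref{slow} and depends only on $(a,b,\Theta)$. Put $\chi(x)=1\{|x|\le N\}$ and, with $a,b$ evaluated at $(x,\theta)$,
\[
Y_1^*=a\,v^*+d^{-1}b\,(|v|^2)^*,\qquad Y_2^*=a\,(v\ot)^*a.
\]

\noindent\textbf{Case C: $G_n$ is unknown, $d=1$, and $S$, $1/S$ and the $\rho_j$ are bounded by a constant.} Here we use the scale function and the function of Feller's explosion test, both based at $x$:
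\begin{equation}\label{scale}
\varphi(x,y)=\int_x^ye^{-\int_x^s2b/S}ds,\qquad T(x,y)=\int_x^y\!\!\int_x^s\frac2{S(s')}\,e^{-\int_{s'}^s2b/S}ds'\,ds.
\end{equation}
The coefficients are evaluated at $\theta$, so that $\A_\theta\varphi=0$ and $\A_\theta T=1$ in $y$. With $\bar b(x)=\sup_\theta|b(x,\theta)|$, set
\[
Y^*=k\,m(x,\theta)+e^{-k\bar b(x)^4}\big\{(\varphi,0)+(T-k)\,m(x,\theta)\big\}.
\]

\subsection{Joint estimation}

Put $\dot S=(S,\p_\theta S)$ and $\dot b=(b,\p_\theta b)$, and write $Y_j^*=Y^*(X_{t_{j-1}},X_{t_j};k,\theta)$. Our estimating function, with values in $\R^{1+p}$, is the Gaussian quasi-score with corrected increments:
\[
\mathbb U_n(k,\theta)=\sumj\chi_{j-1}\Big\{\frac1{2k}(S^{-1}\dot SS^{-1})_{j-1}(\theta)\big[Y^*_{2,j}-kS_{j-1}(\theta)\big]+S^{-1}_{j-1}(\theta)\big[\dot b_{j-1}(\theta),\,Y^*_{1,j}-kb_{j-1}(\theta)\big]\Big\}.
\]
To select a root, let $(\check h,\check\theta)$ minimize $\sum_j|Y(\D_jX)-k\,m_{j-1}(\theta)|^2$ over $[0,\infty)\times\overline\Theta$. Let $(\hat h,\hat\theta_n)$ be the root of $\mathbb U_n$ nearest to $(\check h,\check\theta)$ in the variables $(\log k,\theta)$, and let $\hat z_n$ be its coordinates. Estimators may be defined arbitrarily on events of vanishing probability.

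\begin{thm}\label{thm:main}
Let Assumptions \ref{A1}--\ref{A4} hold. Then $\Gamma$ is positive definite. In each of Cases A, B and C, $(\hat h,\hat\theta_n)$ is well defined with probability tending to one, and
\begin{equation}\label{linear}
D_n\hat z_n=\Gamma^{-1}\Xi_n+o_p(1),\qquad\Xi_n=\frac1{\sqrt n}\sumj\Big(\tfrac12M_{j-1}[\ep_j\ot-I],\ B_{j-1}^\top\ep_j\Big).
\end{equation}
Consequently
\[
D_n\hat z_n\cil N\big(0,\diag(\Gamma_1^{-1}\Omega\,\Gamma_1^{-1},\Gamma_2^{-1})\big),\qquad\Omega=(1+\kappa)\Gamma_1+\frac\kappa4\,\pi\big((\tr M)\ot\big).
\]
\end{thm}

\begin{cor}\label{cor:EM}
In Theorem \ref{thm:main}, let the model be separated and let $\kappa=0$. Then \eqref{EMlimit} holds for $(\hat h,\hat\alpha_n,\hat\beta_n)$, and the empirical version of $\Sigma(\tz)$ evaluated at $\hat\theta_n$ is consistent. For equal steps, Case A gives this for every design \eqref{design}.
\end{cor}

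In general the rate for $h$ depends on whether the parameter can imitate a rescaling of $S$.

\begin{cor}\label{cor:rate}
In Theorem \ref{thm:main}, let $\kappa=0$.
\begin{itemize}
\item[(i)] If $S\notin\mathrm{span}(\p_\theta S)$ for all $\theta$ near $\tz$, then $\sqrt n(\hat h/h-1)\cil N(0,1/\mathcal I_1)$, where
\[
\mathcal I_1=\min_{u\in\R^p}\tfrac12\pi\big(\tr\{(I-S^{-1}\p_\theta S[u])^2\}\big)>0.
\]
\item[(ii)] If $S\in\mathrm{span}(\p_\theta S)$ at $\tz$, then $\sqrt{nh}(\hat h/h-1)\cil N(0,1/\mathcal I_2)$, where
\[
\mathcal I_2=\min_{u:\ \p_\theta S[u]=S}\pi\big(S^{-1}[(b-\p_\theta b[u])\ot]\big)>0.
\]
\end{itemize}
\end{cor}

For example, the model $dX_t=\sqrt\theta\,dw_t-X_tdt$, which is excluded in \cite{EM}, falls under (ii) with $\mathcal I_2=1/2$.

\subsection{Sharpness of the sampling condition}

Cases A and C need no rate condition. Case B does, whatever estimator is used.

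\begin{thm}\label{thm:sharp}
Let $0<\gamma<2$. There are a scalar model satisfying Assumptions \ref{A1}, \ref{A2} and \ref{A4}, with $S$ free of $\theta$, and two sampling schemes satisfying Assumption \ref{A3} with $\kappa=0$ and mean steps $h_\pm\sim(\log n)^{-\gamma}$, with the following properties. The total variation distance between the two laws of $(X_{t_j})_{j\le n}$ under $\tz$ tends to zero, while
\[
n^{1/4}(h_+/h_--1)\to2.
\]
Hence no estimator makes $\sqrt n(\hat h/h_\pm-1)$ tight under both schemes.
\end{thm}

This model falls under Corollary \ref{cor:rate}(i), so Case B cannot be extended to any $\gamma<2$. We do not settle the endpoint $\gamma=2$.

\section{Asymptotic efficiency}\label{sec:eff}

In this section $G_n=G$ does not depend on $n$.

\subsection{Local asymptotic normality}

Let $\pr_z^n$ be the law of the data at the parameter $z$, with $G$ and the law of $X_0$ held fixed. Put $\Psi(\ep)=\E(Z\ot-I\mid\ep)$ and
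\[
\Xi_n^G=\frac1{\sqrt n}\sumj\Big(\tfrac12M_{j-1}[\Psi(\ep_j)],\ B_{j-1}^\top\ep_j\Big),\qquad
\Gamma^G=\diag\Big(\frac14\int\E\big(M(x)[\Psi(\ep)]\big)\ot\pi(dx),\ \Gamma_2\Big).
\]

\begin{thm}\label{thm:lan}
Under Assumptions \ref{A1}--\ref{A4}, $\Gamma^G$ is positive definite and $\Xi_n^G\cil N(0,\Gamma^G)$. Whenever $u_n\to u$, we have under the true law
\[
\log\frac{d\pr^n_{D_n^{-1}u_n}}{d\pr_0^n}=u^\top\Xi_n^G-\frac12\Gamma^G[u\ot]+o_p(1).
\]
\end{thm}

By Le Cam's third lemma, an estimator with expansion $(\Gamma^G)^{-1}\Xi_n^G+o_p(1)$ is regular. It attains the bound of the convolution theorem \cite[Chapter 8]{vdV}, and we call it efficient.

\begin{rem}
For equal steps $\Psi(\ep)=\ep\ot-I$, so $\Xi_n^G=\Xi_n$ and $\Gamma^G=\Gamma$. Then all three estimators of Theorem \ref{thm:main} are efficient, and the rates and variances in Corollaries \ref{cor:EM} and \ref{cor:rate} are optimal. The expansion derived in \cite[Section 5.2.2]{EM} coincides with \eqref{linear}. Thus the estimator of \cite{EM} is efficient when $nh^2\to0$, as expected there.
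\end{rem}

\subsection{Adaptive estimation}

Consider a separated model in Case B. By isotropy $\E\{\Psi\tr\Psi\}$ is a multiple of $I$, and $\pi(\tr M^\circ)=0$. Hence
\begin{equation}\label{orth}
\int\E\big\{M^\circ(x)[\Psi(\ep)]\,\tr\Psi(\ep)\big\}\pi(dx)=0.
\end{equation}
So, when $G$ is known and $h$ is not, the efficient score for $\alpha$ is $\frac12M^\circ[\Psi]$, with information
\[
\tilde\Gamma^G=\frac14\int\E\big(M^\circ(x)[\Psi(\ep)]\big)\ot\pi(dx).
\]
We now reach this bound without knowing $G$. This is adaptation in the sense of Bickel \cite{Bic}. As in Newey \cite{New}, we approximate the score through a growing number of moments.

With $N=N_n$, consider the matrix polynomials
\[
P_c(v)=\sum_{l=0}^N|v|^{2l}(c_lI+c_l'v\ot),\qquad c=(c_l,c_l')_l\in\R^{2N+2}.
\]
Let $n'=\sum_j\chi_{j-1}$, and estimate $\E\rho^l$ and $K$ by
\[
\hat\mu_l=\frac1{n'\,\E|Z|^{2l}}\sumj\chi_{j-1}\big(\hat h^{-1}S_{j-1}^{-1}(\hat\alpha_n)[(\D_jX)\ot]\big)^l,\qquad
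\hat K=\frac1{dn'}\sumj\chi_{j-1}\tr M_{\alpha,j-1}(\hat\alpha_n).
\]
For a polynomial in $(\rho,Z)$, let $\hat\E$ integrate out $Z$ and replace $\rho^l$ by $\hat\mu_l$. Let $\hat c$ minimize the quadratic function
\begin{equation}\label{ridge}
\hat\E\big|P_c(\sqrt\rho Z)-Z\ot+I\big|^2+|c|^2/N.
\end{equation}
Put $\hat M_{j-1}=M_{\alpha,j-1}(\hat\alpha_n)-\hat KI$ and $\hat P(v)=P_{\hat c}(\hat h^{-1/2}v)$, and define
\begin{gather*}
\hat\Gamma=\frac1{4n}\sumj\chi_{j-1}\hat\E\big(\hat M_{j-1}[P_{\hat c}(\sqrt\rho Z)]\big)\ot,\\
\alpha_n^\dagger=\hat\alpha_n+\hat\Gamma^{-1}\frac1{2n}\sumj\chi_{j-1}\hat M_{j-1}\big[\hat P^*(X_{t_{j-1}},X_{t_j},\hat\theta_n)\big].
\end{gather*}

\begin{thm}\label{thm:adapt}
Let the model be separated, let Assumptions \ref{A1}--\ref{A3} hold with $G_n=G$, and let $h(\log n)^\gamma\to0$ for some $\gamma>2$. Then
\begin{equation}\label{adapt}
\sqrt n(\alpha_n^\dagger-\alpha_0)=(\tilde\Gamma^G)^{-1}\frac1{2\sqrt n}\sumj M^\circ_{j-1}[\Psi(\ep_j)]+o_p(1).
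\end{equation}
Hence $(\alpha_n^\dagger,\hat\beta_n)$, which does not use $G$, is efficient for $\theta$ in the experiment where $G$ is known.
\end{thm}

For unequal steps we make no efficiency claim about $\hat h$ itself.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

We write $R(x)$ for any bound of the form $CV(x)^C$. We write $o_n(x)$ for any function that is bounded by $R$ and tends to zero locally uniformly as $n\to\infty$. The symbols $\E_x$ and $\|\cdot\|_{x,q}$ denote expectation and $L^q$ norm for one step $\D X=X_{h\rho}-x$ from $x$ under $\tz$. Given the past up to $t_{j-1}$, the $j$th step has this law with $x=X_{t_{j-1}}$.

The Burkholder and Gronwall inequalities bound the $L^q$ norm of $\sup_{s\le t}|X_s-x|$ by $\sqrt t\,e^{Ct}R(x)$, uniformly in $\theta$. Since $\rho$ has an exponential moment, It\^o's formula gives, for each $q$ and small $h$,
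\begin{equation}\label{euler}
\|\D X-\sqrt h\,a(x)\ep\|_{x,q}\le hR(x),\qquad|\E_xY(\D X)-h\,m(x)|\le h^2R(x).
\end{equation}
As $\ep$ is symmetric, it follows that
\begin{equation}\label{odd}
|\E_xP(\D X)|\le h^{(l+1)/2}R(x)\quad\text{for a monomial $P$ of odd degree $l$.}
\end{equation}

Let $q_0=p+2$, and let $\mathcal U$ be a bounded convex domain of dimension at most $p+1$. For martingale differences $\zeta_j(z)$ that are $C^1$ on $\mathcal U$, the Sobolev and Burkholder inequalities give
\begin{equation}\label{sob}
\Big\|\sup_z\Big|\sumj\zeta_j(z)\Big|\Big\|_{q_0}\le C\sqrt n\,\sup_{j,z}\big(\|\zeta_j(z)\|_{q_0}+\|\p_z\zeta_j(z)\|_{q_0}\big).
\end{equation}

\begin{lem}\label{lem:lln}
We have $n^{-1}\sum_jo_n(X_{t_{j-1}})\cip0$. If $f(x,z)$ and $\p_zf(x,z)$ are continuous and bounded by $R(x)$, then uniformly in $z\in\mathcal U$, with or without the weights $\chi_{j-1}$,
\[
\frac1n\sumj\chi_{j-1}f_{j-1}(z)\cip\pi(f(\cdot,z)),\qquad\frac1{nh}\sumj\chi_{j-1}f_{j-1}(z)Y(\D_jX)\cip\pi(f(\cdot,z)m).
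\]
\end{lem}

\begin{proof}
For bounded Lipschitz $f$,
\[
\frac1{nh}\int_0^{t_n}f(X_t)dt=\frac1n\sumj\rho_jf_{j-1}+O_p(\sqrt h)=\frac1n\sumj f_{j-1}+o_p(1).
\]
The left side tends to $\pi(f)$, because $t_n$ is independent of $X$ and $t_n/(nh)\cip1$. So the empirical measure converges weakly to $\pi$ in probability. Since $\sup_{n,j}\E R(X_{t_j})^2<\infty$, the convergence extends to continuous $f$ bounded by $R$.

Apply this to $R(x)\min\{1,(|x|-l)_+\}$ and let $l\to\infty$. This proves the first claim, which also lets us insert $\chi$. Uniformity in $z$ follows from the bound on $\p_zf$. The last limit follows from \eqref{euler} and \eqref{sob}, the martingale part being $O_p((nh)^{-1/2})$.
\end{proof}

The process is Feller, so Assumption \ref{A2} implies that $\pi$ is invariant. By ellipticity, $X_1$ charges every nonempty open set from every starting point. Hence $\pi$ has full support.

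To construct $z$, choose $p_1$ functionals of the form $S\mapsto S_{il}(x)$ that are independent on the span in Assumption \ref{A4}(iii) at $\tz$. Let $\xi$ be their values at $e^\lambda S(\cdot,\theta)-S(\cdot,\tz)$, and complete $\xi$ to a chart. At each point near $(0,\tz)$, the kernel of the differential of $e^\lambda S(\cdot,\theta)$ is contained in that of $\xi$. The two kernels have the same dimension, so $\p_\eta S_z=0$.

In any such chart the $M_i$ are linearly independent. So are the columns of $B$, by Assumption \ref{A4}(ii). Full support now gives $\Gamma>0$.

\subsection{Proof of Lemma \ref{lem:star}}

Fix $(x,\theta)$ and use the variable $u=y-x$. Put
\[
L_0=\tfrac12S(x,\theta)[\p_u^2],\qquad L_1=\tfrac12(u\cdot\p_xS)(x,\theta)[\p_u^2]+b(x,\theta)\cdot\p_u.
\]
Let $\mathcal C^i_\nu$ be the Banach space of functions on $\R^d\setminus\{0\}$ with norm $\sup_{s>0}s^{-\nu}\|f(s\,\cdot)\|_{C^{i,1/2}(1\le|u|\le2)}$. For $\nu>2$, elements of $\mathcal C^2_\nu$ extend to $C^2$ functions on $\R^d$.

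For noninteger $\nu>2$, the map $L_0:\mathcal C^2_\nu\to\mathcal C^0_{\nu-2}$ is an isomorphism. We recall the classical argument, which goes back to Bers \cite{Ber}. After a linear change of variables, $L_0$ is the Laplacian. Let $\Phi$ be its fundamental solution, and let $\Phi_\nu(u,u')$ be $\Phi(u-u')$ minus its Taylor polynomial in $u$ at $0$ of degree $\lfloor\nu\rfloor$. This polynomial is harmonic, and $\Phi_\nu$ is homogeneous of degree $2-d$.

For $|u|=1$, the function $|\Phi_\nu(u,u')||u'|^{\nu-2}$ is integrable at $0$ because $\nu>\lfloor\nu\rfloor$, and at infinity because $\nu<\lfloor\nu\rfloor+1$. Thus $\int\Phi_\nu(u,u')f(u')du'$ solves Poisson's equation and is $O(|u|^\nu)$. The interior Schauder estimate \cite[Theorem 4.6]{GT}, applied on annuli, bounds its norm in $\mathcal C_\nu^2$. Injectivity is Liouville's theorem.

Let $\psi$ be smooth, with $0\le\psi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $|x|\le N$, the operator $\psi(u/r)(\A_\theta-L_0)$ has norm $O(r)$ between the same spaces. Choose $r=r_N\le1$ so small that
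\[
\tilde\A=L_0+\psi(u/r)(\A_\theta-L_0)
\]
has a uniformly bounded inverse for each $\nu=l+3/2$, $1\le l\le2N+2$. By Assumption \ref{A1}, $\tilde\A$ is continuous in $x$ and $C^2$ in $\theta$ in operator norm. So is its inverse.

We construct $P^*$ for homogeneous $P$ by induction on the degree $l$, starting from $1^*=1$. Let $Q=\cL P$, and write $Q^*=Q_0+Q_1+e_Q$ as in \eqref{starexp}; for $l\le2$ the last two terms vanish. The polynomial $P_0(u)=P(a^{-1}u)$ satisfies $L_0P_0=Q_0$.

No nonzero polynomial multiple of $|v|^2$ is harmonic. Hence there is a unique homogeneous multiple $P_1$ of $S^{-1}[u\ot]$, of degree $l+1$, with
\[
L_0P_1=Q_1-L_1P_0.
\]
For $P(v)=v$ this is the polynomial stated in the lemma. The residual is
\[
f:=Q^*-\A_\theta(P_0+P_1)=e_Q-(\A_\theta-L_0-L_1)P_0-(\A_\theta-L_0)P_1.
\]
On $|u|\le2$ the last two terms are $O(|u|^l)$, with gradients $O(|u|^{l-1})$, and the same holds for three $\theta$-derivatives. Thus $\psi(\cdot/r)f$ belongs to $\mathcal C^0_{l-1/2}$, continuously in $x$ and with $C^2$ dependence on $\theta$. Set $e=\tilde\A^{-1}(\psi(\cdot/r)f)\in\mathcal C^2_{l+3/2}$. Then $P^*=P_0+P_1+e$ has all the required properties.\qed

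\medskip
From now on $\Lambda$ denotes a constant depending only on $N$ and $(a,b,\Theta)$. Bounds involving it are uniform over $|x|\le N$, $\tz\in\Theta$, $|\lambda|\le1$, $h\le1/\Lambda$ and all step laws with $\E e^{\rho/N}\le2$. The last condition holds for large $N$ by Assumption \ref{A3}. The constant is enlarged finitely many times in the paper. Let $\Lambda_N$ be its largest value, and choose $N_n\to\infty$ such that
\begin{equation}\label{slow}
\Lambda_{N_n}\le\log\log n\quad\text{for large }n.
\end{equation}
In Case B we then have $\Lambda^Ch^c\to0$ for all $c,C>0$.

\begin{lem}\label{lem:mean}
In Case B, uniformly over $|x|\le N_n$ and monomials $P$ of degree $l\le2N_n+2$,
\[
h^{-l/2}\,\E_xP^*(x,X_{h\rho},\tz)=\E P(\ep)+O(n^{-1}).
\]
\end{lem}

\begin{proof}
Condition on $t=h\rho$, and let $\tau$ be the exit time from the ball of radius $r_N$ about $x$. By \eqref{intertwine}, the finite sum
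\[
H(s,y)=\sum_{i\ge0}\frac{(t-s)^i}{i!}(\cL^iP)^*(x,y,\tz)
\]
solves $(\p_s+\A_{\tz})H=0$ in that ball. Moreover $H(t,\cdot)=P^*$ and $H(0,x)=\E P(\sqrt tZ)$. So $H(t\wedge\tau,X_{t\wedge\tau})$ has unconditional mean $h^{l/2}\E P(\ep)$, and it equals $P^*(x,X_t,\tz)$ unless $\tau<t$. Both variables have $L^2$ norm at most $\Lambda$.

Up to time $\tau\wedge\sqrt h$, the drift moves $X$ by at most $r_N/2$. The exponential martingale inequality therefore gives
\[
\pr_x(\tau<h\rho)\le\pr(\rho>h^{-1/2})+\pr_x(\tau<\sqrt h)\le\Lambda e^{-1/(\Lambda\sqrt h)}.
\]
By the Cauchy--Schwarz inequality, the error in the lemma has a bound of the same form; the factor $h^{-l/2}$ is absorbed by enlarging $\Lambda$. This bound is $O(n^{-1})$ by \eqref{slow}, since eventually $h^{-1/2}\ge(\log n)^{\gamma/2}$ and $\gamma>2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Size of the corrections}
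Write $\mathsf d=(\mathsf d_1,\mathsf d_2)=Y^*-Y(\D X)$ and $\bar{\mathsf d}(x,z)=\E_x\mathsf d$. We claim that, uniformly for $z$ in a small ball about $0$ and for $\chi(x)=1$,
\begin{align}
&|\p_z^i\bar{\mathsf d}_1|\le o(h)R(x),\qquad|\p_z^i\bar{\mathsf d}_2|\le o(h^{3/2})R(x)&&(i\le1),\label{K1}\\
&\|\p_z^i(\mathsf d-\bar{\mathsf d})\|_{x,q_0}\le o(h)R(x)&&(i\le2),\label{K2}\\
&\E_xY^*=h\,m(x)+O(h/n)&&(z=0).\label{K3}
\end{align}
It suffices to differentiate with respect to $(\lambda,\theta)$.

\emph{Case A.} Here $\mathsf d=\bar{\mathsf d}$ and \eqref{K3} is exact, so only \eqref{K1} needs proof. Let $F(y,\theta)=\A_\theta\{Y(\cdot-x)\}(y)$, so that $F(x,\theta)=m(x,\theta)$. Then
\[
\mathsf d=-\int\!\!\int_0^{ks}\phi(t,\theta)\,dt\,G_n(ds),\qquad\phi(t,\theta)=\E_x^\theta F(X_t,\theta)-F(x,\theta).
\]
For Lipschitz coefficients with continuous derivatives of polynomial growth, the solution is continuously differentiable in $\theta$ in every $L^q$, and $\p_\theta X$ solves the differentiated equation \cite[Section 2.8]{Kry}. That equation gives $\|\p_\theta X_t\|_q\le\sqrt t\,e^{Ct}R(x)$ and $|\E\p_\theta X_t|\le te^{Ct}R(x)$. Comparing $\p_yF(X_t,\theta)$ with $\p_yF(x,\theta)$, we get
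\[
|\E\{\p_yF(X_t,\theta)\p_\theta X_t\}|\le te^{Ct}R(x).
\]
It\^o's formula for $F$ and $\p_\theta F$ now yields $|\phi|+|\p_\theta\phi|\le te^{Ct}R(x)$. Hence $\mathsf d$, $\p_\theta\mathsf d$ and $\p_\lambda\mathsf d=k\p_k\mathsf d$ are all bounded by $h^2R(x)$.

\emph{Case B.} The quadratic terms of $Y_1^*$ cancel, by the formula for $P_1$ in Lemma \ref{lem:star}. So $\|\p_z^i\mathsf d\|_{x,q_0}=O(\Lambda h^{5/4})$ for $i\le2$. Further, $\p_z^i\mathsf d_2$ is a cubic form in $\D X$ plus $O(\Lambda|\D X|^{7/2})$, so its mean is $O(\Lambda h^{7/4})$ by \eqref{odd}. This gives \eqref{K1} and \eqref{K2}. Lemma \ref{lem:mean} gives \eqref{K3} up to a factor $\Lambda$. That factor is absorbed in the exponential bound in the proof of the lemma.

\emph{Case C.} Let $u=y-x$ and $\mathcal E=\exp(C\bar b(x)|u|+Cu^2)$. Taylor's formula in \eqref{scale} gives
\[
\varphi=u-\frac{b(x,\theta)}{S(x,\theta)}u^2+O(R(x)|u|^3\mathcal E),\qquad T=\frac{u^2}{S(x,\theta)}+c(x,\theta)u^3+O(R(x)u^4\mathcal E),
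\]
with $|c(x,\theta)|\le R(x)$. These expansions may be differentiated twice in $\theta$.

Let $\rho\le\bar\rho$. Since $a$ is bounded, Gronwall's lemma gives $\sup_{t\le\bar\rho h}|X_t-x|\le C(h\bar b(x)+\sqrt h\,\Upsilon)$, where $\E e^{c\Upsilon^2}\le2$. For each $q$ and small $h$ it follows that
\[
\E_x\sup_{t\le\bar\rho h}\mathcal E^q\le Ce^{Ch\bar b(x)^2}.
\]
Thus $\varphi(x,X_t)$ and $T(x,X_t)-t$ are true martingales on $[0,\bar\rho h]$ at $\tz$, and \eqref{K3} is exact.

Let $\varpi=e^{-k\bar b(x)^4}$. Then $\varpi e^{Ch\bar b^2}$ is bounded, and $1-\varpi$ and its $\lambda$-derivatives are bounded by $hR(x)$. We have
\[
\mathsf d=\varpi\{(\varphi,0)+Tm-Y(u)\}+(1-\varpi)\{km-Y(u)\}.
\]
Using \eqref{odd}, we obtain $\|\p_z^i\mathsf d\|_{x,q_0}\le h^{3/2}R(x)$ and $|\p_z^i\bar{\mathsf d}_2|\le h^2R(x)$. This completes the proof of \eqref{K1}--\eqref{K3}.

\subsubsection{Consistency}
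Put $c=k/h$. Subtract $\sum_j|Y(\D_jX)|^2$ from the least squares criterion and divide by $nh^2$. The result is a quadratic polynomial in $c$. By Lemma \ref{lem:lln}, its coefficients converge uniformly in $\theta$ to those of
\[
\pi\big(|c\,m(\cdot,\theta)-m(\cdot,\tz)|^2\big)-\pi\big(|m(\cdot,\tz)|^2\big).
\]
The leading coefficient is bounded away from zero, so $\check h/h=O_p(1)$. By Assumption \ref{A4}(i) and full support, the limit has the unique minimizer $(1,\tz)$. Hence $(\check h/h,\check\theta)\cip(1,\tz)$.

Multiply $\mathbb U_n$ by the transposed Jacobian of $z\mapsto(\lambda,\theta)$, and then by $D_n^{-2}$. This does not change the roots near $z=0$. As $\p_\eta S_z=0$, the result $g_n=(g_n^\xi,g_n^\eta)$ is
\begin{align*}
g_n^\xi(z)&=\frac1{nh}\sumj\chi_{j-1}\Big\{\tfrac12\big(S_z^{-1}\p_\xi S_zS_z^{-1}\big)[Y_{2,j}^*-hS_z]+h\,S_z^{-1}[\p_\xi b_z,Y_{1,j}^*-hb_z]\Big\},\\
g_n^\eta(z)&=\frac1{nh}\sumj\chi_{j-1}S_z^{-1}[\p_\eta b_z,Y_{1,j}^*-hb_z],
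\end{align*}
with coefficients evaluated at $X_{t_{j-1}}$.

Let $f$ be as in Lemma \ref{lem:lln} and let $i\le1$. By \eqref{K1}, \eqref{K2}, \eqref{sob} and $n^{-1/2}=o(\sqrt h)$, uniformly in $z$,
\begin{equation}\label{corr}
\frac1{nh}\sumj\chi_{j-1}f_{j-1}(z)\p_z^i\mathsf d_{1,j}=o_p(1),\qquad\frac1{nh}\sumj\chi_{j-1}f_{j-1}(z)\p_z^i\mathsf d_{2,j}=o_p(\sqrt h).
\end{equation}
With Lemma \ref{lem:lln}, this shows that $g_n$ converges in probability, in the $C^1$ norm on a ball about $0$, to
\[
g(z)=\Big(\tfrac12\pi\big((S_z^{-1}\p_\xi S_zS_z^{-1})[S-S_z]\big),\ \pi\big(S_z^{-1}[\p_\eta b_z,b-b_z]\big)\Big).
\]
We have $g(0)=0$, and $-\p g(0)$ is block lower triangular with diagonal blocks $\Gamma_1,\Gamma_2$.

Take a sufficiently small fixed closed ball about $0$. With probability tending to one, $z\mapsto z-\p g(0)^{-1}g_n(z)$ maps it into itself with Lipschitz constant $1/2$. So $g_n$ has exactly one root there, and its norm is $O(|g_n(0)|)=o_p(1)$. Since $(\check h,\check\theta)$ is consistent, this root is $\hat z_n$ with probability tending to one.

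\subsubsection{Asymptotic normality}
At $z=0$ consider
\[
h^{-1/2}(Y_1^*-hb)-a\ep\qquad\text{and}\qquad h^{-1}(Y_2^*-hS)-a(\ep\ot-I)a.
\]
Their conditional means are $O(n^{-1})$ by \eqref{K3}. Their conditional second moments are $o(1)R(x)$ by \eqref{euler}, \eqref{K1} and \eqref{K2}. It follows that the second term of $g_n^\xi(0)$ contributes $O_p(\sqrt h)$ to $\sqrt n\,g_n^\xi(0)$. Removing $\chi$ changes the remaining sums by martingales whose brackets tend to zero, by Lemma \ref{lem:lln}. Hence
\[
D_ng_n(0)=\Xi_n+o_p(1).
\]

The first term of $g_n^\xi$ depends on $\eta$ only through $\mathsf d_2$. Therefore \eqref{corr} gives
\[
\sup_z|\p_\eta g_n^\xi(z)|=o_p(\sqrt h)+O_p(h)=o_p(\sqrt h).
\]
Let $J_n=\int_0^1\p g_n(t\hat z_n)dt$. Conjugation by $D_n$ multiplies its upper right block by $h^{-1/2}$ and its lower left block by $h^{1/2}$. So $D_nJ_nD_n^{-1}\cip-\Gamma$, and $g_n(0)+J_n\hat z_n=0$ gives \eqref{linear}.

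For a symmetric matrix $A$,
\[
\var\big(\tfrac12A[\ep\ot]\big)=\tfrac12\E(\rho^2)\tr(A^2)+\tfrac14\var(\rho)(\tr A)^2.
\]
Also $\E\ep\ot=I$, and the odd moments of $\ep$ vanish. The summands of $\Xi_n$ have bounded fourth moments. Lemma \ref{lem:lln} and the martingale central limit theorem give $\Xi_n\cil N(0,\diag(\Omega,\Gamma_2))$.\qed

\subsubsection{The corollaries}
Corollary \ref{cor:EM} follows from \eqref{Sigma}, the delta method and Lemma \ref{lem:lln}.

For Corollary \ref{cor:rate}, note that
\[
0=\p_\eta S_z=e^\lambda(S\,\p_\eta\lambda+\p_\theta S\,\p_\eta\theta).
\]
Under (i) this forces $\p_\eta\lambda\equiv0$, so $\lambda$ is a function of $\xi$ with nonzero gradient. Under (ii), the kernel of the differential of $S_z$ contains a vector with nonzero $\lambda$-component, so $\p_\eta\lambda(0)\ne0$. The delta method gives the stated rates, with variances $\Gamma_1^{-1}[(\p_\xi\lambda)\ot]$ and $\Gamma_2^{-1}[(\p_\eta\lambda)\ot]$. Finally apply
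\[
1/A^{-1}[c\ot]=\min\{A[u\ot]:c^\top u=1\}\qquad(A>0),
\]
writing tangent vectors with $\lambda$-component $1$ as $(1,-u)$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Put $h=(\log n)^{-\gamma}$ and choose an integer $q$ with $2/q+\gamma/2<1$. Let
\[
S(x)=\sin^2x+(1+x^2)^{-q},\qquad b(x,\theta)=-\theta x,\qquad X_0=0,
\]
with $\tz>0$ large. The function $a=S^{1/2}$ is bounded and Lipschitz, and $S''$ is bounded. The diffusion is positive recurrent with bounded moments, and Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold. The deep minima of $S$ will confine the process to a short interval.

\emph{Step 1: confinement.} Let $x_n=(\log n)^{1/q}$ and let $\tau$ be the exit time from $(-x_n,x_n)$. The function $T(0,\cdot)$ of \eqref{scale} is even and nonnegative, and $\A_{\tz}T=1$. Therefore $T(0,x_n)\pr(\tau\le t_n)\le\E t_n$.

Next to a zero of the sine in $[x_n/2,x_n-2]$ there is an interval of length $x_n^{-q}$ on which $S\le Cx_n^{-2q}$. Since $S\le2$ everywhere,
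\[
T(0,x_n)\ge\exp\Big(\int_1^{x_n-1}\frac{2\tz s}{S(s)}ds\Big)\ge\exp(cx_n^{q+1})=n^{cx_n}.
\]
Thus $\pr(\tau\le t_n)\to0$ for any sampling scheme with mean step at most $1$. Up to $o(1)$ in total variation, we may replace $X$ by the diffusion reflected at $\pm x_n$.

\emph{Step 2: the spectrum.} In the coordinate $y=\int_0^xds/a(s)$, the interval has length $L\le Cx_n\log x_n\le(\log n)^{2/q}$ for large $n$. The generator becomes $\frac12\p_y^2+\mu\p_y$ with $\mu=b/a-a'/2$, under Neumann boundary conditions. Denote its eigenvalues by $-\omega_l$, where $0=\omega_0<\omega_1<\cdots$.

If $\phi_l$ is an eigenfunction and $l\ge1$, then $g=e^{\int\mu\,dy}\p_y\phi_l$ solves
\[
-\p_y^2g+(\mu^2-\p_y\mu)g=2\omega_lg
\]
with Dirichlet boundary conditions. For $\tz$ large,
\[
\mu^2-\p_y\mu=\frac{\tz^2x^2}{S}+\tz+\frac{S''-(a')^2}4\ge0.
\]
The min--max principle gives $\omega_l\ge l^2/L^2$.

\emph{Step 3: two step laws.} We build a signed measure that annihilates every $e^{-\omega_lt}$. Such measures are familiar from M\"untz's theorem and from the control of the heat equation \cite{FR}. Put $J=L/\sqrt h$, so that $J=o(\log n)$, and
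\[
s_l=h(1+l/J)^{-3/2},\qquad\sigma_l=\frac{\delta_{s_l}-e^{-\omega_ls_l}\delta_0}{1-e^{-\omega_ls_l}}\qquad(l\ge1).
\]
The measure $\sigma_l$ has mass one and total variation $\coth(\omega_ls_l/2)$. Its Laplace transform vanishes at $\omega_l$.

We have $\sum_ls_l\le2Jh$. Also $\omega_ls_l\ge\phi(l/J)$ for the increasing function $\phi(s)=s^2(1+s)^{-3/2}$. Therefore
\[
\sum_{l\ge1}\log\coth(\omega_ls_l/2)\le J\int_0^\infty\log\coth(\phi(s)/2)\,ds=CJ.
\]
So the convolutions $\sigma_1*\cdots*\sigma_l$ have a weak limit point $\sigma$, supported in $[0,2Jh]$, with mass one and total variation at most $e^{CJ}$. The measure $\nu=(\delta_{2h}-\delta_h)*\sigma$ satisfies
\[
\int e^{-\omega_lt}\nu(dt)=0\quad(l\ge0),\qquad\int t\,\nu(dt)=h,\qquad\int e^{t/h}|\nu|(dt)\le n^{o(1)}.
\]
For large $n$, let the steps have one of the two probability laws
\[
F_\pm=\big(1-n^{-1/4}|\nu|(\R)\big)\delta_h+n^{-1/4}(|\nu|\pm\nu).
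\]
Their means satisfy $h_\pm\sim h$ and $h_+-h_-=2n^{-1/4}h$. Assumption \ref{A3} holds with $c_0=1/2$ and $\kappa=0$.

Let $(P_t)$ be the reflected semigroup. By the spectral theorem, $\int P_tf\,\nu(dt)=0$ for continuous $f$, almost everywhere and hence, by continuity, everywhere. So $F_+$ and $F_-$ give the sampled reflected process exactly the same transition kernel. Step 1 completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:lan}}

We represent the score by a Malliavin weight, as Gobet \cite{Gob} does. As in Fukasawa and Ogihara \cite{FO}, we work with square roots of densities, which avoids Gaussian bounds.

For symmetric $A$ we have $\E\{A[\Psi(\ep)]A[\ep\ot]\}=2\tr(A^2)$. So $A[\Psi]=0$ forces $A=0$, and $\Gamma^G>0$. By Jensen's inequality $\Psi$ has all moments. The convergence of $\Xi_n^G$ then follows as for $\Xi_n$.

Write $u=(u^\xi,u^\eta)$ and $z_n=D_n^{-1}u_n$. For $t\in[0,1]$ put
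\[
\mathsf a_n=\sqrt n(a_{z_n}-a),\quad\mathsf b_n=\sqrt{nh}(b_{z_n}-b),\quad a^t=a+\frac{t\,\mathsf a_n}{\sqrt n},\quad b^t=b+\frac{t\,\mathsf b_n}{\sqrt{nh}}.
\]
Recall that $a_z$ is positive definite and depends on $\xi$ only. Hence, uniformly in $n$ and $t$:
\begin{itemize}
\item[($\ast$)] $a^t$ and $b^t$ are Lipschitz, $(a^t)^{-1}$ is bounded by $R$, and so are $a^t,b^t,\mathsf a_n,\mathsf b_n$ and their first two $x$-derivatives.
\end{itemize}
Moreover, locally uniformly,
\[
a^{-1}\mathsf a_n+\mathsf a_na^{-1}\to M_u:=\sum_iu_i^\xi M_i,\qquad a^{-1}\mathsf b_n\to Bu^\eta.
\]

Fix $x_n\to x$. Run the diffusion with coefficients $(a^t,b^t)$ from $x_n$ for time $h\rho$, and let $v^t$ be its increment multiplied by $h^{-1/2}a(x)^{-1}$. Let $f$ be the density of $\ep$, and put
\[
W=\tfrac12M_u(x)[Z\ot-I]+(B(x)u^\eta)^\top\ep,\qquad\ell(x,\ep)=\E(W\mid\ep).
\]
We shall show that $v^0,v^1$ have densities $f_0,f_1$ such that, in $L^2(dv)$,
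\begin{equation}\label{dqm}
\sqrt{f_0}\to\sqrt f,\qquad\sqrt n\big(\sqrt{f_1}-\sqrt{f_0}\big)\to\tfrac12\ell(x,\cdot)\sqrt f,\qquad\sqrt n\,\big\|\sqrt{f_1}-\sqrt{f_0}\big\|\le R(x_n).
\end{equation}

\emph{Step 1: the weight.} Suppose first that, for each $n$, the coefficients are smooth, uniformly elliptic and bounded with all their derivatives. The constants below depend only on those in ($\ast$).

Condition on $\rho$ and rescale time to $[0,1]$, so that
\[
dX_s=\sqrt{h\rho}\,a^t(X_s)d\bar w_s+h\rho\,b^t(X_s)ds,\qquad Z=\bar w_1.
\]
Let $J_s$ be the Jacobian of the flow and $U_s=\sqrt{n/(h\rho)}\,\p_tX_s$. Then $U_0=0$ and
\[
dU_s=\big(\sqrt{h\rho}\,\p_xa^t[U_s]+\mathsf a_n\big)d\bar w_s+\big(h\rho\,\p_xb^t[U_s]+\sqrt\rho\,\mathsf b_n\big)ds.
\]
The Malliavin derivative of the solution is $D_sX_1=\sqrt{h\rho}\,J_1H_s^{-1}$, where $H_s=a^t(X_s)^{-1}J_s$ \cite[Section 2.3]{Nua}. Let $F$ be a Malliavin-smooth random vector and $g\in C_b^1$. The duality formula and the product rule for Skorokhod integrals \cite[Section 1.3]{Nua} give
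\begin{equation}\label{ibp}
\sqrt{h\rho}\,\E\{\p g(X_1)J_1F\mid\rho\}=\E\{g(X_1)\mathcal W(F)\mid\rho\},\qquad\mathcal W(F)=F^\top\!\int_0^1H_s^\top d\bar w_s-\int_0^1\tr(D_sF\,H_s)ds.
\end{equation}
With $W^t=\mathcal W(J_1^{-1}U_1)$ this yields
\begin{equation}\label{score}
\p_t\E g(v^t)=n^{-1/2}\E\{g(v^t)W^t\}.
\end{equation}

Each of $J$, $J^{-1}$, $U$, $D_sX$, $D_sJ$, $D_sU$ solves a linear equation. Its homogeneous part has diffusion coefficient at most $C\sqrt{h\rho}$ and drift coefficient at most $Ch\rho$. The other terms involve only earlier processes in this list and the functions in ($\ast$). Apply the Burkholder and Gronwall inequalities successively. For $s\le s'\le1$, each of
\begin{gather*}
X_s-x_n,\qquad J_s^{\pm1}-I,\qquad U_s-\mathsf a_n(x_n)\bar w_s-s\sqrt\rho\,\mathsf b_n(x_n),\\
D_sX_{s'},\qquad D_sJ_{s'},\qquad D_sU_{s'}-\mathsf a_n(x_n)
\end{gather*}
has conditional $L^q$ norm at most $\sqrt h(1+\rho)^Ce^{Ch\rho}R(x_n)$. Insert these bounds in \eqref{ibp} and integrate over $\rho$. We get $\|W^t\|_2\le R(x_n)$, and both $W^t\to W$ and $v^t\to\ep$ in $L^2$.

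Now take $F$ in \eqref{ibp} to be a column of $J_1^{-1}$. For fixed $\rho$, this shows that $v^t$ has a conditional density $f_t(\cdot\mid\rho)$ that is bounded in $BV(\R^d)$, uniformly in $n$. A tight family of densities that is bounded in $BV$ is relatively compact in $L^1$. So $f_t(\cdot\mid\rho)$ converges in $L^1$ to the $N(0,\rho I)$ density. Hence $(\rho,v^t)$ converges to $(\rho,\ep)$ in total variation, and the density $f_t$ of $v^t$ satisfies $\sqrt{f_t}\to\sqrt f$ in $L^2$.

\emph{Step 2: averaging over the step.} For $F\in L^2$ put $\Pi_tF=\E(F\mid v^t=\cdot)\sqrt{f_t}$. This is a contraction into $L^2(dv)$. By \eqref{score}, $\p_tf_t=n^{-1/2}\sqrt{f_t}\,\Pi_tW^t$. Differentiating $\sqrt{f_t+c}$ and letting $c\downarrow0$, we obtain
\[
\sqrt n\big(\sqrt{f_1}-\sqrt{f_0}\big)=\frac12\int_0^1\Pi_tW^t\,dt.
\]
For bounded continuous $g$,
\[
\Pi_tg(\rho,v^t)=f_t^{-1/2}\int g(s,\cdot)f_t(\cdot\mid s)G(ds).
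\]
This converges locally in measure to $\E\{g(\rho,\ep)\mid\ep=\cdot\}\sqrt f$. It is dominated by $\|g\|_\infty\sqrt{f_t}$, which converges in $L^2$, so it converges in $L^2$ too.

The variable $W$ is a function of $(\rho,\ep)$. Hence $\lim_n\|W^t-g(\rho,v^t)\|_2=\|W-g(\rho,\ep)\|_2$ can be made arbitrarily small. Thus $\Pi_tW^t\to\ell(x,\cdot)\sqrt f$, and dominated convergence in $t$ gives \eqref{dqm}.

\emph{Step 3: general coefficients.} Compose $a,b,\mathsf a_n,\mathsf b_n$ with $y\mapsto y\psi(y/l)$, and convolve with a smooth probability density supported in the ball of radius $1/l$. The new coefficients are as in Step 1 and satisfy ($\ast$) uniformly in $l$.

For fixed $n$, the laws of $v^0$ and $v^1$ converge weakly to the original ones as $l\to\infty$. The $BV$ bound is uniform in $l$, so they converge in total variation. This transfers the bound in \eqref{dqm}. To transfer the limits, take $l=l_n\to\infty$ so fast that the Hellinger errors are $o(n^{-1/2})$. Steps 1 and 2 apply to this sequence, since they use only ($\ast$) and the limits of the coefficients at $x_n$.

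\emph{Step 4: the expansion.} Let $\zeta=\sqrt{f_1/f_0}\,(v^0)-1$. Then $\E_{x_n}\zeta=-\frac12\|\sqrt{f_1}-\sqrt{f_0}\|^2$. Approximate $\ell(x,\cdot)$ in $L^2(f)$ by bounded continuous functions, and use \eqref{dqm} and $v^0\cip\ep$. As $x_n\to x$ was arbitrary,
\[
\E_x\big(\sqrt n\,\zeta-\tfrac12\ell(x,\ep)\big)^2=o_n(x),\qquad n\,\E_x\zeta=-\tfrac18\E\ell(x,\ep)^2+o_n(x).
\]
Let $\zeta_j$ be this variable for the $j$th transition. Lemma \ref{lem:lln} and Lenglart's inequality give
\[
\sumj\zeta_j=\tfrac12u^\top\Xi_n^G-\tfrac18\Gamma^G[u\ot]+o_p(1),\qquad\sumj\zeta_j^2\cip\tfrac14\Gamma^G[u\ot],\qquad\max_j|\zeta_j|\cip0.
\]
The log-likelihood ratio is $2\sum_j\log(1+\zeta_j)$, and Taylor's formula finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:adapt}}

We use the coordinates of Remark \ref{rem:sep}, so that $M=(I,M_\alpha)$. By Theorem \ref{thm:main}, $\hat\xi=O_p(n^{-1/2})$ and $\hat\eta=O_p((nh)^{-1/2})$. By Lemma \ref{lem:lln}, $n'/n\cip1$ and $\hat K\cip K$.

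\emph{Step 1: the estimated score.} Let $c_n$ minimize \eqref{ridge} with $\E$ in place of $\hat\E$. Up to a constant, this criterion is $\E|P_c(\ep)-\Psi(\ep)|^2+|c|^2/N$.

Since $|\ep|$ has an exponential moment, polynomials are dense in $L^2(f)$. Averaging $O^\top P(Ov)O$ over orthogonal matrices $O$ is a contraction that fixes $\Psi$. It turns any polynomial with values in the symmetric matrices into one of the form $P_c$. Hence
\begin{equation}\label{dense}
\E|P_{c_n}(\ep)-\Psi(\ep)|^2\to0.
\end{equation}

By \eqref{euler}, a martingale variance bound and $\hat\xi=O_p(n^{-1/2})$, we have $\hat\mu_l-\E\rho^l=O_p(\Lambda\sqrt h)$, uniformly in $l\le2N+2$. The population criterion has Hessian at least $2I/N$. So $\hat c$ exists with probability tending to one, $|c_n|\le\Lambda$, and $\hat c-c_n=O_p(\Lambda\sqrt h)$. With \eqref{dense} and Lemma \ref{lem:lln}, this gives $\hat\Gamma\cip\tilde\Gamma^G$.

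\emph{Step 2: one monomial.} Let $P$ be a monomial of even degree $l\le2N+2$. Put
\[
Q_j(z)=k^{-l/2}P^*(X_{t_{j-1}},X_{t_j},\theta),
\]
and let $\bar Q(x,z)$ be its conditional mean given $X_{t_{j-1}}=x$. By \eqref{starexp}, $Q_j(z)$ equals $P(a_z^{-1}\D_jX/\sqrt h)$, which is free of $\eta$, plus a remainder. The remainder and its first two $z$-derivatives have $L^{q_0}$ norm $O(\Lambda\sqrt h)$. By \eqref{odd}, their conditional means are $O(\Lambda h^{3/4})$.

The vector $a_z^{-1}aZ$ is Gaussian with covariance $a_z^{-1}Sa_z^{-1}$, whose $\xi$-derivative at $0$ is $-M$. Differentiating its density and conditioning on $\ep$ gives
\[
\p_\xi\E P(a_z^{-1}a\ep)\big|_{z=0}=-\tfrac12\E\{P(\ep)M(x)[\Psi(\ep)]\}.
\]
By \eqref{euler}, $\p_\xi\bar Q(x,z)$ differs from this by $O(\Lambda(\sqrt h+|\xi|))$. Also $\p_\eta\bar Q=O(\Lambda h^{3/4})$. With Lemma \ref{lem:mean} we conclude that, uniformly in $|x|\le N$,
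\begin{equation}\label{pred}
\sqrt n\{\bar Q(x,\hat z_n)-\E P(\ep)\}=-\tfrac12\E\{P(\ep)M(x)[\Psi(\ep)]\}^\top\sqrt n\,\hat\xi+O_p(\Lambda h^{1/4}).
\end{equation}

Next let $g$ be $1$ or an entry of $M_\alpha$, and consider
\[
\mathbb M_n(z)=\frac1{\sqrt n}\sumj\chi_{j-1}g_{j-1}(\alpha)\{Q_j(z)-\bar Q(X_{t_{j-1}},z)\}.
\]
By \eqref{sob}, $\sup_z|\p_\xi\mathbb M_n|=O_p(\Lambda)$ and $\sup_z|\p_\eta\mathbb M_n|=O_p(\Lambda\sqrt h)$. Using \eqref{euler} at $z=0$, we get
\begin{equation}\label{mart}
\mathbb M_n(\hat z_n)=\frac1{\sqrt n}\sumj\chi_{j-1}g_{j-1}\{P(\ep_j)-\E P(\ep)\}+O_p(\Lambda\sqrt h).
\end{equation}

\emph{Step 3: conclusion.} The matrix $\E P_c(\ep)$ is a multiple of $I$. By the choice of $\hat K$,
\[
\sumj\chi_{j-1}\hat M_{j-1}[\E P_c(\ep)]=0
\]
exactly, so the unknown moments of $G$ drop out. Apply \eqref{pred} and \eqref{mart} to the monomials of $P_c$. Up to $O_p(\Lambda h^{1/4})$, the vector $\hat\Gamma\sqrt n(\alpha_n^\dagger-\hat\alpha_n)$ equals the value at $c=\hat c$ of
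\begin{align*}
&\frac1{2\sqrt n}\sumj\chi_{j-1}(M_{\alpha,j-1}-\hat KI)\big[P_c(\ep_j)-\E P_c(\ep)\big]\\
&\qquad-\frac1{4n}\sumj\chi_{j-1}\E\big\{\hat M_{j-1}[P_c(\ep)]\,M_{j-1}[\Psi(\ep)]^\top\big\}\sqrt n\,\hat\xi,
\end{align*}
where $\E$ acts on $\ep$ only.

This expression is linear in $c$ with coefficients $O_p(\Lambda)$, so we may replace $\hat c$ by the deterministic $c_n$. By \eqref{dense} and Lemma \ref{lem:lln} we may then replace $P_{c_n}$, $\hat K$, $\hat\alpha_n$ and $\chi$ by $\Psi$, $K$, $\alpha_0$ and $1$. Each replacement costs $o_p(1)$. By \eqref{orth}, the matrix in the second line converges to $(0,\tilde\Gamma^G)$. Therefore
\[
\hat\Gamma\sqrt n(\alpha_n^\dagger-\hat\alpha_n)=\frac1{2\sqrt n}\sumj M_{j-1}^\circ[\Psi(\ep_j)]-\tilde\Gamma^G\sqrt n(\hat\alpha_n-\alpha_0)+o_p(1),
\]
which gives \eqref{adapt}. By \eqref{orth} and \eqref{linear}, the expansions of $\alpha_n^\dagger$ and $\hat\beta_n$ are the $\alpha$- and $\beta$-components of $(\Gamma^G)^{-1}\Xi_n^G$.\qed

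\end{document}
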